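# Defect, jets and density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a generic submanifold of $\mathbb C^N$. For an analytic disc of any size attached to $S$, we determine the jets taken by its infinitesimal deformations at any finite set of interior and boundary points. Trapani treated values at one or two points, and stated that discs of defect zero are dense when $S$ is minimal. We show that this statement fails, even for a compact strictly pseudoconvex hypersurface. We prove it, for jets of all orders, in three settings: among regular discs, on pseudoconcave manifolds, and (in a slightly weaker topology) for a residual set of defining equations.

## 1. Introduction

Fix a $C^\infty$ submanifold $S\subset\mathbb C^N$ of real codimension $m\ge1$ whose tangent spaces span $\mathbb C^N$ over $\mathbb C$. Let $\Delta$ be the unit disc and $\alpha>0$ a non-integer. Denote by $M=M(S)$ the set of holomorphic maps $f:\Delta\to\mathbb C^N$, of class $C^\alpha$ up to the boundary, with $f(\partial\Delta)\subset S$. The infinitesimal deformations of $f$ are the holomorphic maps tangent to $S$ along $f|_{\partial\Delta}$. The disc is *regular* when the linearized boundary problem is always solvable, and then $M$ is a manifold near $f$. The *defect* of $f$ is the dimension of its space of holomorphic conormal lifts.

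The defect of small discs was introduced by Tumanov [Tu] and studied in [BRT]. For large discs, partial indices were used in [Gl], [Oh] and [BD] in the totally real case, and by Černe [Ce] for generating fibrations. Rossi [Ro] showed that the defect is finite but may exceed $m$. For its recent use with stationary discs see [BM].

Trapani [Tr] computed the values of the infinitesimal deformations at one point, with or without a second point fixed on the boundary. He deduced [Tr, Corollary 4.11] that, if $S$ is everywhere minimal, the discs of defect zero are dense in $M$. The map $\mu_0(f)=f(0)$ would then be open on a dense open set.

In this paper we first solve the evaluation problem for all jets. Every disc has indices $\kappa_1\le\dots\le\kappa_N$ in $\mathbb Z\cup\{+\infty\}$, at most $m$ of them finite. Let $D$ be a divisor on $\overline\Delta$, and let $|D|$ be its degree with interior points counted twice. We give the equations of the space of jets attained on $D$, and show that its real codimension is
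$$\sum_j\big(|D|-(\kappa_j+1)^+\big)^+$$
(Theorem 4.2). The cases treated in [Tr] have $|D|\le3$. We also remove the assumptions made there that $f^*TS$ is orientable and that the fractional part of $\alpha$ exceeds $1/2$.

Call a disc *free* if all its indices are infinite. At a free disc every jet evaluation is a submersion, and the defect is zero. Concerning density we prove the following.

a) Corollary 4.11 of [Tr] is false. There is a compact strictly pseudoconvex hypersurface for which $\mu_0$ maps a nonempty open and closed subset of $M$ into a complex line (Theorem 7.1).

b) If $S$ is everywhere minimal, the free discs and the regular discs have the same closure (Theorem 5.1).

c) A disc which is not a limit of regular discs has a nonzero lift along which the Levi form is semidefinite (Theorem 5.2). Hence free discs are dense in $M$ when $S$ is pseudoconcave.

d) Let $m<N$. For a residual set of defining maps, discs with arbitrarily large $\kappa_1$ are dense in $M$ for the $C^\beta$ topology, for every $\beta<\alpha$ (Theorem 5.6).

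We do not obtain a necessary and sufficient condition for an individual irregular disc to be a limit of free discs.

The linear results come from approximating the boundary condition by totally real ones. The proof of b) adapts the constant rank argument of [Tu], [BRT] and [Tr]. For c) and d) we use a second variation, following the method of Agrachev and Sarychev for abnormal curves in control theory ([AS], [ASa, Chapter 20]). Statement d) is in the spirit of [CJT]. A second variation was used to detect the Levi form along small discs in [ST].

The last two sections deal with quadric models and with hypersurfaces. They show that the hypotheses of minimality and pseudoconcavity cannot be weakened in the obvious ways.

## 2. Preliminaries

Let $\mathcal O_\alpha$ be the space of $C^\alpha$ functions on $\partial\Delta$ that extend holomorphically to $\Delta$. Integrals over $\partial\Delta$ are taken against $d\theta/2\pi$. We write $\|\cdot\|_2$ and $\operatorname{dist}_2$ for the $L^2$ norm and distance, and $a^+=\max(a,0)$. The Szegő projection $P_+$ is bounded on $L^2$ and on $C^\alpha$.

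Let $T$ be a real $C^\alpha$ subbundle of $\partial\Delta\times\mathbb C^N$ of codimension $m$, with $T+iT=\mathbb C^N$. For a disc $f\in M$ we take $T=f^*TS$. Put $H=T\cap iT$ and $n=N-m$. Let $E_\zeta$ be the space of row vectors $\xi$ with $\operatorname{Re}\xi v=0$ for all $v\in T_\zeta$. It has real dimension $m$, and $\xi v=0$ for $\xi\in E_\zeta$, $v\in H_\zeta$. For $k\in\mathbb Z$ define
$$\mathcal L(T)=\{w\in\mathcal O_\alpha^N: w(\zeta)\in T_\zeta\},\qquad \mathcal E_k(T)=\{\xi\in\zeta^{-k}\mathcal O_\alpha^N:\xi(\zeta)\in E_\zeta\},$$
where the conditions are imposed on $\partial\Delta$. The defect is $\dim\mathcal E_0(T)$, and $T$ is regular if $\mathcal E_{-1}(T)=0$. In [Tr] these two spaces correspond to $\mathcal E_A$ and $N_A$.

For $\kappa\in\mathbb Z$ let $\mathcal P_\kappa=\mathcal L(\zeta^{\kappa/2}\mathbb R)$. It consists of the polynomials $\sum_{l=0}^\kappa a_l\zeta^l$ with $a_l=\bar a_{\kappa-l}$, so its real dimension is $(\kappa+1)^+$. For $\kappa\ge0$ its elements have no common zero on $\partial\Delta$.

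We use the Birkhoff factorization in the following form ([Ve], [Gl], [Oh]). *If $m=N$, there are integers $\kappa_1\le\dots\le\kappa_N$ and a matrix with entries in $\mathcal O_\alpha$, invertible on $\overline\Delta$, whose rows $p_1,\dots,p_N$ satisfy*
$$T_\zeta=\{v: p_j(\zeta)v\in\zeta^{\kappa_j/2}\mathbb R\text{ for all }j\}.$$
In this case $E_\zeta$ has the real basis $i\zeta^{-\kappa_j/2}p_j(\zeta)$, and therefore
$$\mathcal E_k(T)=\bigoplus_j i\zeta^{-k}\mathcal P_{2k-\kappa_j}\,p_j.\tag{1}$$

**Lemma 2.1.** *Let $m=N$. Consider the maps $\phi\in C^\alpha(\partial\Delta,\mathbb C^N)$ with $\operatorname{Re}\int\xi\phi=0$ for all $\xi\in\mathcal E_{-1}(T)$. On this space there is a real linear operator $B$ with values in $\mathcal O_\alpha^N$, bounded for the $C^\alpha$ norms and for the $L^2$ norms, such that $B\phi-\phi$ is a section of $T$. Consequently*
$$\operatorname{dist}_2(u,\mathcal L(T))\le C\,\|\operatorname{dist}(u,T)\|_2\qquad(u\in\mathcal O_\alpha^N).\tag{2}$$

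*Proof.* The factorization reduces us to $N=1$ and $T=\zeta^{\kappa/2}\mathbb R$. Put $\psi=\phi-\zeta^\kappa\bar\phi$. Then $\hat\psi(l)=-\overline{\hat\psi(\kappa-l)}$, and $\psi-2\phi$ is a section of $T$. For $\xi\in i\zeta\mathcal P_{-2-\kappa}$ the product $\xi\psi$ is real, so the hypothesis gives $\int\xi\psi=0$. Taking complex combinations, we get $\hat\psi(l)=0$ for $\kappa<l<0$. Hence
$$g=\sum_{l>\kappa/2}\hat\psi(l)\zeta^l+\tfrac12\hat\psi(\kappa/2)\zeta^{\kappa/2}$$
belongs to $\mathcal O_\alpha$, the last term being absent for odd $\kappa$. Since $g-\zeta^\kappa\bar g=\psi$, we may take $B\phi=g$.

For (2), let $\phi$ be the component of $u$ orthogonal to $T$. By Cauchy's theorem $\operatorname{Re}\int\xi\phi=\operatorname{Re}\int\xi u=0$ for $\xi\in\mathcal E_{-1}(T)$. Thus $u-B\phi\in\mathcal L(T)$. ∎

We return to general $T$. A complex vector bundle on the circle is trivial, so $H$ has a $C^\alpha$ frame $h_1,\dots,h_n$. Let $T'$ be the orthogonal complement of $H$ in $T$. For an integer $\nu\ge0$ and $c\in\{1,i\}$ set
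$$T^{\nu,c}=T'\oplus c\,\zeta^\nu\operatorname{span}_{\mathbb R}(h_1,\dots,h_n)\subset T.$$
This is a totally real bundle of rank $N$.

**Lemma 2.2.** *Given $K$, for all large $\nu$ we have $\mathcal E_k(T^{\nu,c})=\mathcal E_k(T)$ for every $k\le K$.*

*Proof.* It suffices to take $k=K$. We first show that
$$\operatorname{dist}_2(\xi,\mathcal E_K(T))\le C\,\|\operatorname{dist}(\xi,E)\|_2\qquad(\xi\in\zeta^{-K}\mathcal O_\alpha^N).\tag{3}$$
Let $E^0\supset E$ be the annihilator of $T^{0,1}$. Applying (2) to the totally real bundle $\zeta^KE^0$, we find $\xi'\in\mathcal E_K(T^{0,1})$ with $\|\xi-\xi'\|_2\le C\|\operatorname{dist}(\xi,E)\|_2$. On the finite dimensional space $\mathcal E_K(T^{0,1})$, the two sides of (3) are seminorms with the same kernel, hence equivalent. This gives (3).

Clearly $\mathcal E_K(T)\subset\mathcal E_K(T^{\nu,c})$. Let $\xi\in\mathcal E_K(T^{\nu,c})$ be orthogonal to $\mathcal E_K(T)$ in the real Hilbert space $L^2$. Since $\operatorname{Re}\xi$ vanishes on $T'$, (3) gives
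$$\|\xi\|_2\le C'\sum_j\|\xi h_j\|_2,$$
with $C'$ independent of $\nu$.

The function $g=c\zeta^\nu\xi h_j$ is purely imaginary, so $\|g\|_2^2\le2\sum_{l\le0}|\hat g(l)|^2$. If $h'$ is a trigonometric polynomial of degree less than $\nu-K$, then $\zeta^\nu\xi h'$ has only positive frequencies. Therefore
$$\|\xi h_j\|_2\le\sqrt2\,\|h_j-h'\|_\infty\|\xi\|_2.$$
For large $\nu$ we can make $\|h_j-h'\|_\infty$ as small as we wish, and this forces $\xi=0$. ∎

**Proposition 2.3.**

a) *There are a unique $s\le m$ and unique integers $\kappa_1\le\dots\le\kappa_s$ with the following property. For suitable rows $p_1,\dots,p_s$ of a matrix over $\mathcal O_\alpha$ invertible on $\overline\Delta$, formula (1) holds for all $k$, the sum being over $j\le s$. Moreover $i\zeta^{-\kappa_j/2}p_j(\zeta)\in E_\zeta$.*

b) *If $K$ is large, and $\nu$ is large in terms of $K$, the first $s$ indices of $T^{\nu,c}$ are $\kappa_1,\dots,\kappa_s$ and the others exceed $2K$. Its first $s$ rows can serve as $p_1,\dots,p_s$.*

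c) *Two choices of rows are related by $p'_j=\sum_lq_{jl}p_l$, with $q_{jl}\in\mathcal P_{\kappa_j-\kappa_l}$.*

*Proof.* Let $d_k=\dim\mathcal E_k(T)$, and let $r_k\le m$ be the dimension of $\{\xi(\zeta):\xi\in\mathcal E_k(T)\}$ at a point $\zeta\in\partial\Delta$. Take $\nu$ as in Lemma 2.2. By (1), for $k\le K$ the indices of $T^{\nu,c}$ satisfy
$$\#\{j:\kappa_j\le2k\}=r_k,\qquad\#\{j:\kappa_j\le2k-1\}=d_k-d_{k-1}-r_k.$$
So those not exceeding $2K$ depend only on $T$. The nondecreasing sequence $r_k$ is eventually equal to some $s\le m$. Hence for all large $K$ these indices form the same list $\kappa_1,\dots,\kappa_s$.

With the corresponding rows, (1) holds for $k\le K$. Evaluating it on $\partial\Delta$ for $k=K$ gives $i\zeta^{-\kappa_j/2}p_j\in E$. So for every $k$ the right side of (1) is contained in the left side. The dimensions agree, as one sees by enlarging $K$. The two counting formulas also give uniqueness. This proves a) and b).

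For c), the vectors $i\zeta^{-\kappa_j/2}p_j$ and $i\zeta^{-\kappa_j/2}p'_j$ are two real bases of the same subspace of $E_\zeta$. Hence $p'_j=\sum q_{jl}p_l$ on $\partial\Delta$, with $q_{jl}\in\zeta^{(\kappa_j-\kappa_l)/2}\mathbb R$. Since the $p_l$ are rows of an invertible matrix, $q_{jl}\in\mathcal O_\alpha$. ∎

**Definition 2.4.** Set $\kappa_j=+\infty$ for $s<j\le N$, and call $\kappa_1,\dots,\kappa_N$ the *indices* of $T$, or of the disc. For $k\ge0$ put
$$M^k=\{f\in M:\mathcal E_{k-1}(f^*TS)=0\}=\{f\in M:\kappa_1\ge2k-1\}.$$
Thus $M^0$ is the set of regular discs, $M^1$ is the set of discs of defect zero, and $\bigcap_kM^k$ is the set of free discs.

## 3. The Operators

Let $U$ send $w\in\mathcal O_\alpha^N$ to its class in the space of $C^\alpha$ sections of $\mathbb C^N/T$. The next statement is essentially Trépreau's theorem (see [Tr, Theorem 3.1]).

**Proposition 3.1.** *For $k\ge0$, the space $U(\zeta^k\mathcal O_\alpha^N)$ is the annihilator of $\mathcal E_{k-1}(T)$ for the pairing $\operatorname{Re}\int\xi\phi$. On it $U$ has a right inverse with values in $\zeta^k\mathcal O_\alpha^N$, bounded for the $C^\alpha$ norms and for the $L^2$ norms. Estimate (2) holds for $T$.*

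*Proof.* Replacing $T$ by $\zeta^{-k}T$, we may assume $k=0$. The range lies in the annihilator by Cauchy's theorem. Choose $\nu$ with $\mathcal E_{-1}(T^{\nu,1})=\mathcal E_{-1}(T)$, and identify $\mathbb C^N/T$ with $T^\perp$. The operator $B$ of $T^{\nu,1}\subset T$ is the required inverse, and (2) follows as before. ∎

**Lemma 3.2.** *Let $v$ be a $C^\alpha$ section of $H$, let $k\ge0$, and let $\psi_\nu\in\mathcal O_\alpha$ tend weakly to $0$ in $L^2$. Then there are $w_\nu\in\mathcal L(T)\cap\zeta^k\mathcal O_\alpha^N$ with $\|w_\nu-\psi_\nu v\|_2\to0$.*

*Proof.* Again we may assume $k=0$. We have $\|P_+(\psi_\nu v)-\psi_\nu v\|_2\to0$. This is clear when $v$ is replaced by a trigonometric polynomial, and the general case follows by uniform approximation. Since $\psi_\nu v$ is a section of $T$, it remains to apply (2) to $P_+(\psi_\nu v)$. ∎

Fix $f\in M$. Let $\pi$ be the nearest point projection onto $S$, and $\Pi_\zeta$ the orthogonal projection onto the normal space of $S$ at $f(\zeta)$. Then $\rho(\zeta,z)=\Pi_\zeta(z-\pi(z))$ is a defining map of $S$ near $f(\zeta)$. So $M$ is given near $f$ by the zeros of the smooth map
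$$F(w)=\rho(\cdot,f+w),$$
whose values are $C^\alpha$ sections of the normal bundle along $f$. At each zero, $F'$ is identified with the operator $U$ of the corresponding disc. Sections of $E$ are written $\xi=2\gamma\cdot\partial\rho$, with $\gamma$ a section of the normal bundle, and the pairing becomes $\int\gamma\cdot\phi$.

Surjectivity is an open condition, so Proposition 3.1 shows that every $M^k$ is open in $M$. By the implicit function theorem, $M^0$ is a smooth Banach manifold with tangent spaces $\mathcal L(f^*TS)$.

At irregular discs we use the following variant of the regular zero argument of [AS] and [ASa]. Let $X_0,Y$ be Banach spaces and $Z$ a vector space, possibly zero. Let $F$ be a $Y$-valued map with $F(0)=0$, smooth near the origin of $X_0\times Z'$ for every finite dimensional $Z'\subset Z$. Assume that $F'(0)|_{X_0}$ has closed range of finite codimension, and a bounded right inverse on that range.

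Let $Y_0$ be the range of $F'(0)$ on $X_0\times Z$, and let $V$ be its kernel. Let $Q:V\times V\to Y/Y_0$ be the bilinear map induced by $F''(0)$. Call a sequence $v_\nu\in V$ *evanescent* if $Q(v_\nu,v_\nu)$ is bounded and $Q(v_\nu,v)\to0$ for each $v\in V$.

**Lemma 3.3.** *Suppose that for each nonzero $\lambda\in(Y/Y_0)^*$ there is an evanescent sequence with $\limsup\lambda Q(v_\nu,v_\nu)<0$. Then, for some finite dimensional $Z'$, the origin is a limit of zeros of $F|_{X_0\times Z'}$ at which the differential of this map is onto.*

*Proof.* We may assume $Y_0\ne Y$. The limits of $Q(v_\nu,v_\nu)$ along evanescent sequences form a cone that lies in no closed half-space. So every vector of $Y/Y_0$ is a finite sum of such limits. Applying this to a basis and to its negative, we get limits $q_1,\dots,q_e$ that span $Y/Y_0$ and have sum zero.

Choose $v_1,\dots,v_e$ one after another, far out in the corresponding sequences. Then $Q(v_i,v_j)$ is as close as we wish to $\delta_{ij}q_j$. The map $t\mapsto\sum t_j^2q_j$ vanishes at $(1,\dots,1)$, with surjective differential. Hence some combination $v=\sum t_jv_j$ has $Q(v,v)=0$ and $Q(v,\cdot)$ onto.

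Take a subspace $V_0\subset V$ on which $Q(v,\cdot)$ is bijective. Take $Z'$ so large that $X_0\times Z'$ contains $v$, $V_0$, and the image of a bounded right inverse $B$ of $F'(0)$ on $Y_0$. For $u\in V_0$ and $y\in Y_0$ put
$$G(t,u,y)=t^{-2}F\big(t(v+u)+t^2By\big).$$
This extends smoothly to $t=0$, with $G(0,u,y)=y+\frac12F''(0)(v+u,v+u)$. The latter map vanishes at $u=0$, $y=-\frac12F''(0)(v,v)\in Y_0$. Its differential there is $(u,y)\mapsto y+F''(0)(v,u)$, an isomorphism onto $Y$.

So for small $t\ne0$ the map $G(t,\cdot,\cdot)$ has a nearby zero with invertible differential. These give the required zeros of $F$. ∎

## 4. Evaluation spaces

A *divisor* $D$ is a nonempty finite set of points $x\in\overline\Delta$ with multiplicities $e_x\ge1$. For $x\in\partial\Delta$ we require $e_x-1<\alpha$. Put
$$|D|=2\sum_{x\in\Delta}e_x+\sum_{x\in\partial\Delta}e_x.$$
Let $J_D(T)$ be the direct sum, over these points, of the spaces of $(e_x-1)$-jets at $x$. At interior points we take jets of holomorphic maps into $\mathbb C^N$. At boundary points we take jets along the circle of sections of $T$. Let $\mu_D:\mathcal L(T)\to J_D(T)$ be the evaluation map and $W_D$ its image.

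**Lemma 4.1.** *The space $J_D(\zeta^{\kappa/2}\mathbb R)$ has dimension $|D|$, and $\mu_D(\mathcal P_\kappa)$ has dimension $\min(|D|,(\kappa+1)^+)$.*

*Proof.* The first assertion is clear. A suitable unimodular multiple $q$ of
$$\prod_{x\in\Delta}\big((\zeta-x)(1-\bar x\zeta)\big)^{e_x}\prod_{x\in\partial\Delta}(\zeta-x)^{e_x}$$
belongs to $\mathcal P_{|D|}$. Dividing by $q$, we see that the kernel of $\mu_D$ in $\mathcal P_\kappa$ is $q\,\mathcal P_{\kappa-|D|}$. So the rank is $(\kappa+1)^+-(\kappa+1-|D|)^+$. ∎

**Theorem 4.2.** *For every $T$ and every divisor $D$ we have:*

a) $W_D=\{u\in J_D(T):p_ju\in\mu_D(\mathcal P_{\kappa_j})\text{ for }j=1,\dots,s\}$.

b) *The real codimension of $W_D$ in $J_D(T)$ is $\sum_{j\le s}\big(|D|-(\kappa_j+1)^+\big)^+$.*

c) *The map $\mu_D$ is onto if and only if $\kappa_1\ge|D|-1$.*

*Proof.* If $w\in\mathcal L(T)$, then $p_jw\in\mathcal P_{\kappa_j}$ by Proposition 2.3 a). This gives one inclusion in a). By Proposition 2.3 c), the right side of a) does not depend on the choice of rows.

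Let $u$ belong to the right side. Choose $K$ and $\nu$ as in Proposition 2.3 b), for both values of $c$, with $2K\ge|D|$. Let $p_j^c$ and $\kappa_j^c$, $1\le j\le N$, be the rows and indices of $T^{\nu,c}$.

Write $u=u^1+u^i$ with $u^c\in J_D(T^{\nu,c})$, as follows. At interior points take $u^i=0$. At boundary points use the splitting
$$T=T^{\nu,1}\oplus i\zeta^\nu\operatorname{span}_{\mathbb R}(h_1,\dots,h_n).$$
For $j\le s$ the rows $p_j^c$ annihilate $H$. Hence $p_j^iu^i=0$, and $p^1_ju^1=p^1_ju\in\mu_D(\mathcal P_{\kappa_j})$. For $j>s$ we have $\kappa_j^c>|D|$, so Lemma 4.1 gives $p_j^cu^c\in\mu_D(\mathcal P_{\kappa_j^c})$.

Thus for all $j$ and $c$ there is $g_j^c\in\mathcal P_{\kappa_j^c}$ with jet $p_j^cu^c$. Define $w^c\in\mathcal L(T^{\nu,c})$ by the equations $p_j^cw^c=g_j^c$. Then $w^1+w^i$ lies in $\mathcal L(T)$ and has jet $u$. This proves a).

The map $u\mapsto(p_j^1u)_{j\le s}$ sends $J_D(T)$ onto $\bigoplus_{j\le s}J_D(\zeta^{\kappa_j/2}\mathbb R)$, because it is already onto from $J_D(T^{\nu,1})$. So b) follows from a) and Lemma 4.1, and c) follows from b). ∎

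**Corollary 4.3.** *If $f\in M$ has $\kappa_1\ge|D|-1$, then $M$ is a manifold near $f$ and the jet evaluation on $D$ is a submersion at $f$. (At boundary points the target consists of jets of curves in $S$.) In particular the evaluation is open near $f$, and the nearby discs having the same jet as $f$ form a manifold.* ∎

**Remark 4.4.** In the notation of [Tr], $r=\#\{\kappa_j\le0\}$ and $l-r=\#\{\kappa_j\le-1\}$. Take $D$ to be an interior point, a boundary point, one of each, or two boundary points. Part b) then gives the real codimensions in Theorems 4.1, 4.2, 4.4 and 4.5 of [Tr], after subtracting the contribution of the fixed boundary point in the last two cases. For a single boundary point, Corollary 4.3 is the criterion of [Tr, Corollary 3.10].

## 5. Density of free discs

The manifold $S$ is *minimal* at $p$ if every submanifold of $S$ through $p$ whose tangent spaces contain the complex tangent spaces of $S$ is open in $S$ near $p$.

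Let $r$ be a real function vanishing on $S$, and let $\xi=2\partial r(p)$. The *Levi form* $L_\xi$ is the restriction of $\sum r_{z_j\bar z_l}(p)v_j\bar v_l$ to the complex tangent space. We say that $S$ is *pseudoconcave* at $p$ if $L_\xi$ has a negative eigenvalue for every conormal $\xi\ne0$ at $p$. This is an open condition. It implies minimality, since complex tangent fields and their brackets then span $T_pS$.

**Theorem 5.1.** *Let $f$ be regular. Suppose that, for some $x\in\partial\Delta$, $S$ is minimal at all points near $f(x)$. Then the free discs are residual in a neighborhood of $f$. In particular, if $S$ is everywhere minimal, every $M^k$ is open and dense in $M^0$, and the free discs are dense in $M^0$.*

*Proof.* Let $\Omega\subset M^0$ be a nonempty open set such that $S$ is minimal at $g(x)$ for all $g\in\Omega$. By Baire's theorem it is enough to show that $\Omega$ meets $M^k$ for each $k\ge1$.

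Let $j(g)$ be the $(k-1)$-jet of $g$ at $0$, and let $\mu_x(g)=g(x)$. Ranks are lower semicontinuous, so after shrinking $\Omega$ both $j$ and $(j,\mu_x)$ have constant rank. A fibre $\Phi$ of $j$ is then a submanifold, on which $\mu_x$ has constant rank. Locally $\Sigma=\mu_x(\Phi)$ is a submanifold of $S$. For $g\in\Phi$, its tangent space at $g(x)$ consists of the values $w(x)$ with $w\in\mathcal L(g^*TS)\cap\zeta^k\mathcal O_\alpha^N$.

The elements of $\mathcal P_\kappa$ vanishing to order $k$ at $0$ form the space $\zeta^k\mathcal P_{\kappa-2k}$. So Theorem 4.2 a), applied to the rows and indices of $g$, gives
$$T_{g(x)}\Sigma=\{v\in T_{g(x)}S:\ p_l(x)v=0\text{ whenever }\kappa_l<2k\}.$$
This contains the complex tangent space. By minimality it is all of $T_{g(x)}S$, which spans $\mathbb C^N$. Since $p_l(x)\ne0$, no index is less than $2k$. Hence $g\in M^k$. ∎

**Theorem 5.2.** *If $f\in M$ is not a limit of regular discs, there is a nonzero $\xi\in\mathcal E_{-1}(f^*TS)$ such that $L_{\xi(\zeta)}\ge0$ for every $\zeta\in\partial\Delta$.*

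*Proof.* Suppose there is no such $\xi$. We apply Lemma 3.3 to $F(w)=\rho(\cdot,f+w)$, with $Z=0$ and $V=\mathcal L(f^*TS)$. By Proposition 3.1, a nonzero functional $\lambda$ on $Y/Y_0$ is given by a nonzero $\xi=2\gamma\cdot\partial\rho\in\mathcal E_{-1}$, and
$$\lambda Q(w,w')=\int\gamma\cdot D^2\rho(w,w').$$
The form $L_{\xi(\zeta)}$ has a negative eigenvalue at some point. So there is a $C^\alpha$ section $v$ of $H$, supported near that point, with $\int L_\xi(v)<0$.

Lemma 3.2 gives $w_\nu\in V$ with $\|w_\nu-\zeta^\nu v\|_2\to0$. This sequence is weakly null and $Q$ is bounded on $L^2$, so it is evanescent. Moreover
$$\gamma\cdot D^2\rho(\zeta^\nu v,\zeta^\nu v)=2\operatorname{Re}\Big(\zeta^{2\nu}\sum\gamma\cdot\rho_{z_jz_l}v_jv_l\Big)+2L_\xi(v).$$
By the Riemann–Lebesgue lemma, $\lambda Q(w_\nu,w_\nu)\to2\int L_\xi(v)<0$. Lemma 3.3 now shows that $f$ is a limit of regular discs. ∎

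**Corollary 5.3.** *If $S$ is pseudoconcave at one point of $f(\partial\Delta)$, then $f$ is a limit of free discs. If $S$ is everywhere pseudoconcave, the free discs are dense in $M$, and every $M^k$ is open and dense.*

*Proof.* The manifold $S$ is pseudoconcave along the image of an arc, and a nonzero $\xi\in\mathcal E_{-1}$ cannot vanish on that arc. By Theorem 5.2, $f$ is a limit of regular discs. Those close to $f$ pass through the open set of pseudoconcave points, so Theorem 5.1 applies to them. ∎

We now let $S$ vary, and assume $m<N$ for the rest of this section. For $\rho$ in the Fréchet space $\mathcal R=C^\infty(\mathbb C^N,\mathbb R^m)$ put
$$S_\rho=\{z:\rho(z)=0,\ \partial\rho_1\wedge\dots\wedge\partial\rho_m(z)\ne0\}.$$
A *pair* is $(\rho,f)$ with $f\in M(S_\rho)$. Fix $k\ge0$ and let $X_0=\zeta^k\mathcal O_\alpha^N$. To a pair we associate the map
$$F(w,\sigma)=(\rho+\sigma)(f+w),\qquad(w,\sigma)\in X_0\times\mathcal R,$$
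with values in $Y=C^\alpha(\partial\Delta,\mathbb R^m)$. Let $V=\ker F'(0)$.

Let $\Gamma$ be the space of $\gamma\in Y$ with $2\gamma\cdot\partial\rho(f)\in\mathcal E_{k-1}$. By Proposition 3.1 it is dual to the cokernel of $\partial_wF(0)$. For $\gamma\in\Gamma$ put $Q_\gamma=\int\gamma\cdot F''(0)$, that is,
$$Q_\gamma\big((w,\sigma),(w',\sigma')\big)=\int\gamma\cdot\big(D^2\rho(w,w')+d\sigma(w')+d\sigma'(w)\big),\tag{4}$$
with all derivatives taken along $f$.

**Lemma 5.4.** *Let $f$ be nonconstant and $0\ne\gamma\in\Gamma$. There are sequences $a_\nu$ and $b_\nu=(w_\nu,0)$ in $V$ such that:*

a) *for every $\gamma'\in\Gamma$, the values of $Q_{\gamma'}$ on $(a_\nu,a_\nu)$, $(a_\nu,b_\nu)$ and $(b_\nu,b_\nu)$ are bounded, and $Q_{\gamma'}(a_\nu,v)$ and $Q_{\gamma'}(b_\nu,v)$ tend to $0$ for each $v\in V$;*

b) *$Q_\gamma(a_\nu,a_\nu)\to0$, and $Q_\gamma(a_\nu,b_\nu)$ has a positive limit.*

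*Proof.* Choose $\zeta_0$ with $\gamma_0=\gamma(\zeta_0)\ne0$. Since $f$ is holomorphic and nonconstant, $f(\zeta)\ne f(\zeta')$ for almost every $(\zeta,\zeta')\in(\partial\Delta)^2$. By Fubini's theorem there is a complex linear form $\ell$ with $\ell(h_1(\zeta_0))\ne0$ such that $y=\operatorname{Re}\ell(f)$ satisfies $y(\zeta)\ne y(\zeta')$ almost everywhere.

As in Wiener's theorem, expanding the square and using dominated convergence gives
$$\frac1R\int_0^R\Big|\int\zeta^je^{i\tau y}\Big|^2d\tau\to0\quad\text{as }R\to\infty,\qquad j\in\mathbb Z.$$
The same holds with $2\tau$ in place of $\tau$. So we can choose $\tau_\nu\to\infty$ such that $e^{i\tau_\nu y}$ and $e^{2i\tau_\nu y}$ tend weakly to $0$ in $L^2$. Then $\varphi_\nu=\cos(\tau_\nu y)$ tends weakly to $0$, and $\varphi_\nu^2$ tends weakly to $1/2$.

Put $\sigma_\nu(z)=\tau_\nu^{-1}\sin(\tau_\nu\operatorname{Re}\ell(z))\,\gamma_0$. Then $\sigma_\nu(f)\to0$ uniformly, and along $f$ we have
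$$d\sigma_\nu(w)=\varphi_\nu\operatorname{Re}\ell(w)\,\gamma_0.$$
The class of $\sigma_\nu(f)$ in the cokernel of $\partial_wF(0)$ tends to $0$. So there are $\sigma'_\nu\to0$, in a fixed finite dimensional subspace of $\mathcal R$, such that $(\sigma_\nu+\sigma'_\nu)(f)$ is in the range of $\partial_wF(0)$. The right inverse of Proposition 3.1 then gives $u_\nu\in X_0$ with
$$\|u_\nu\|_2\to0,\qquad a_\nu=(u_\nu,\sigma_\nu+\sigma_\nu')\in V.$$

Next let $\psi_\nu=P_+\varphi_\nu$ and $v_0=(\gamma\cdot\gamma_0)\overline{\ell(h_1)}\,h_1$. Lemma 3.2 gives $b_\nu=(w_\nu,0)\in V$ with $\|w_\nu-\psi_\nu v_0\|_2\to0$. Formula (4) yields a), and also $Q_\gamma(a_\nu,a_\nu)\to0$.

Finally, put $\omega=(\gamma\cdot\gamma_0)^2|\ell(h_1)|^2$. This function is nonnegative, and positive at $\zeta_0$. Since $2\operatorname{Re}\psi_\nu=\varphi_\nu+\hat\varphi_\nu(0)$, we obtain
$$Q_\gamma(a_\nu,b_\nu)=\int\omega\,\varphi_\nu\operatorname{Re}\psi_\nu+o(1)\longrightarrow\frac14\int\omega>0.\qquad∎$$

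**Proposition 5.5.** *Every pair is a limit in $\mathcal R\times\mathcal O_\alpha^N$ of pairs $(\rho',f')$ with $f'\in M^k(S_{\rho'})$.*

*Proof.* A constant disc is regular, and $M$ has infinite dimension there because $n\ge1$. So it is a limit of nonconstant discs. It is therefore enough to consider a nonempty open set of pairs whose discs are nonconstant. In this set choose a pair for which $c=\dim\Gamma$ is least, and suppose $c>0$.

The nonzero functionals on the cokernel of $F'(0)$ are given by certain nonzero $\gamma\in\Gamma$. For such a $\gamma$ and small $\varepsilon>0$, Lemma 5.4 shows that $v_\nu=a_\nu-\varepsilon b_\nu$ is evanescent and $\limsup Q_\gamma(v_\nu,v_\nu)<0$. By Lemma 3.3 we can pass to a nearby pair at which $F'(0)$ is onto. Corank does not increase under small perturbations, so $\dim\Gamma$ is still $c$. From now on all notation refers to this new pair.

Let $a\in V$. The implicit function theorem, applied on $X_0\times Z'$ for a large enough finite dimensional $Z'$, gives a smooth curve $x(t)$ of zeros of $F$ with $x(0)=0$ and $x'(0)=a$. By the minimality of $c$, the operator $A(t)=\partial_wF(x(t))$ has corank exactly $c$ for small $t$.

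Let $\Pi$ be a bounded projection onto the range of $A(0)$, and $B$ a bounded right inverse of $A(0)$ on that range. For small $t$ the operator $\Pi A(t)B$ is invertible. So $\Pi$ maps the range of $A(t)$ onto the range of $A(0)$. It does so injectively, because both ranges have codimension $c$. Hence each $w\in\ker A(0)$ extends to a smooth curve
$$w(t)=w-B(\Pi A(t)B)^{-1}\Pi A(t)w\in\ker A(t).$$

Differentiate $A(t)w(t)=0$ at $t=0$ and integrate against a nonzero $\gamma\in\Gamma$. We obtain $Q_\gamma(a,(w,0))=0$ whenever $a$ and $(w,0)$ belong to $V$. This contradicts Lemma 5.4 b). So $c=0$. ∎

**Theorem 5.6.** *Let $m<N$. There is a residual set of $\rho\in\mathcal R$ such that, for every $k$ and every $\beta<\alpha$, the set $M^k(S_\rho)$ is dense in $M(S_\rho)$ for the $C^\beta$ topology.*

*Proof.* It suffices to treat a sequence of exponents $\beta$ increasing to $\alpha$. By the Arzelà–Ascoli theorem, the $C^\beta$ topology on $\mathcal O_\alpha^N$ has a countable base. For $\Omega$ in this base, let $G_{\Omega,k}$ be the set of $\rho$ such that $\Omega$ meets $M^k(S_\rho)$.

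This set is open, by the implicit function theorem and the stability of surjectivity. Its boundary is therefore nowhere dense. By Proposition 5.5, if $\Omega$ meets $M(S_\rho)$ then $\rho\in\overline{G_{\Omega,k}}$. So every $\rho$ outside the countable union of these boundaries has the stated property. ∎

## 6. The case of quadric models

Our examples of non-density all rest on the next lemma. They are modifications of Rossi's hypersurfaces $\operatorname{Re}(z_1^kz_2)=0$ and of their variant with the added term $(|z_1|^2-1)^2$. She used these to produce discs of large defect [Ro, Proposition 1 and the following Remark].

**Lemma 6.1.** *Suppose that $z_1\ne0$ and $\operatorname{Re}(z_1z_2)\ge0$ on $S$. Let $M'$ be the set of $f\in M$ such that $f_1$ has a zero in $\Delta$. Then $M'$ is open and closed in $M$, and $f_2\equiv0$ for every $f\in M'$. In particular $M'$ contains no disc of defect zero.*

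*Proof.* The first assertion is the argument principle. For $f\in M'$, the harmonic function $\operatorname{Re}(f_1f_2)$ is nonnegative and has an interior zero. So $f_1f_2\equiv0$, and $f_2\equiv0$. Thus $\mu_0(M')$ has empty interior, and Corollary 4.3 excludes discs of defect zero. ∎

Let $L_1,\dots,L_m$ be linearly independent Hermitian forms on $\mathbb C^n$, and let
$$\mathcal Q=\{(z,w)\in\mathbb C^n\times\mathbb C^m:\operatorname{Re}w_j=L_j(z)\text{ for all }j\}.$$
This quadric is everywhere minimal.

**Theorem 6.2.** *The following are equivalent.*

a) *No nontrivial real combination of $L_1,\dots,L_m$ is semidefinite.*

b) *For every $S\subset\mathbb C^{n+m}$ locally biholomorphic to $\mathcal Q$, the free discs are dense in $M(S)$.*

c) *For every such $S$, the discs of defect zero are dense in $M(S)$.*

*Proof.* Corollary 5.3 shows that a) implies b), and b) clearly implies c).

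If a) fails, after linear changes of coordinates we have $L_1=|z_1|^2+\dots+|z_e|^2$ with $e\ge1$. Define $S$ in $\{z_1\ne0\}$ by
$$\operatorname{Re}(z_1w_1)=L_1(z)-1-\log|z_1|^2,\qquad\operatorname{Re}w_j=L_j(z)\quad(j\ge2).$$
Replacing $w_1$ by $z_1w_1+1+2\log z_1$ maps $S$ locally biholomorphically to $\mathcal Q$. Since $t-1-\log t\ge0$ for $t>0$, Lemma 6.1 applies to the coordinates $z_1,w_1$. The set $M'$ contains the disc given by $z=(\zeta,0,\dots,0)$, $w_1=0$, and $w_j=L_j(1,0,\dots,0)$ for $j\ge2$. So c) fails. ∎

**Remark 6.3.** For $\alpha>1$, minimality at the single point $f(x)$ does not suffice in Theorem 5.1. Let $\phi_\pm\ge0$ be smooth functions on $\mathbb C$, positive exactly on the triangles $|\operatorname{Im}z|<\pm(\operatorname{Re}z-1)<1/4$. Let $S\subset\mathbb C^3$ be given by $\operatorname{Re}w_\pm=\phi_\pm(z)$. The disc $(\zeta,0,0)$ is attached to $S$. It is regular, because $TS$ is constant along it.

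The manifold $S$ is minimal at $(1,0,0)$. Indeed, neither $\phi_+$ nor $\phi_-$ is harmonic near $1$. So brackets of complex tangent fields produce each of the vectors $\partial/\partial\operatorname{Im}w_\pm$ over points $z$ arbitrarily close to $1$. A submanifold through $(1,0,0)$ containing the complex tangent directions projects openly to the $z$-plane. By continuity it is tangent to both vectors at $(1,0,0)$, and so it is open in $S$ there.

On the other hand, a curve $C^1$-close to the unit circle is, near $1$, a graph over the imaginary axis with slope less than $1$. It therefore misses one of the two triangles. So for every nearby disc, $dw_+$ or $dw_-$ belongs to $\mathcal E_0$.

## 7. The case $m=1$ (hypersurface case)

**Theorem 7.1.** *For $N\ge2$ the set*
$$S=\{z\in\mathbb C^N:z_1\ne0,\ |z|^2-1-\log|z_1|^2=\operatorname{Re}(z_1z_2)\}$$
*is a compact real analytic strictly pseudoconvex hypersurface, and so is everywhere minimal. The discs $(b,0,\dots,0)$, with $b$ a nonconstant finite Blaschke product, form an open and closed subset of $M$. None of them has defect zero, and $\mu_0$ maps them all into the $z_1$-axis.*

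*Proof.* The function $r=|z|^2-1-\log|z_1|^2-\operatorname{Re}(z_1z_2)$ is an exhaustion of $\{z_1\ne0\}$, and its complex Hessian is the identity. Its critical points are given by $|z_1|^2=4/3$, $z_2=\bar z_1/2$, and $z_j=0$ for $j\ge3$. At these points $r=\log(3/4)\ne0$. This proves the first assertion.

Lemma 6.1 applies to $S$. For $f\in M'$ we get, on $\partial\Delta$,
$$\big(|f_1|^2-1-\log|f_1|^2\big)+\sum_{j\ge2}|f_j|^2=0.$$
Both terms are nonnegative. So $|f_1|=1$ on $\partial\Delta$, and $f_j\equiv0$ for $j\ge2$. Conversely, all the discs in the statement belong to $M'$. ∎

**Remark 7.2.** Near $(\zeta,0,\dots,0)$ the set $M$ is a single orbit of the automorphism group of $\Delta$. The numbers $d,l,r$ of [Tr] are constant on it. Yet this orbit has dimension $3$, while the space of infinitesimal deformations has infinite dimension. So constancy of these numbers along $M$, which is all that the semicontinuity argument of [Tr, Lemma 4.9] provides on a dense subset of $M$, does not identify $\mathcal L$ with a tangent space to $M$. That identification is used in the proof of [Tr, Corollary 4.11].

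Finally, in Corollary 5.3 the Levi form cannot be allowed to vanish.

**Proposition 7.3.** *The hypersurface*
$$S=\{z\in\mathbb C^3:z_1\ne0,\ |z_3|<1,\ \operatorname{Re}(z_1z_2)=(\log|z_1|)^4(1-|z_3|^2)\}$$
*is everywhere minimal, and at each point its Levi form is indefinite or zero. The discs of defect zero are not dense in $M$.*

*Proof.* Use $t=\log z_1$, $z_1z_2$ and $z_3$ as local coordinates, and put $u=\operatorname{Re}t$. Up to sign, the Levi form is the complex Hessian of $u^4(1-|z_3|^2)$ in $(t,z_3)$. It vanishes for $u=0$. For $u\ne0$ its diagonal entries $3u^2(1-|z_3|^2)$ and $-u^4$ have opposite signs.

If $S$ were not minimal at some point, it would contain a complex hypersurface, along which the Levi form vanishes. On that hypersurface $|z_1|=1$ and $\operatorname{Re}(z_1z_2)=0$. So $z_1$ and $z_2$ would both be locally constant on it, which is impossible.

The last assertion follows from Lemma 6.1, since $(\zeta,0,0)\in M'$. ∎
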